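# A one-dimensional shooting proof of the exterior Liouville theorem for Pucci's operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galise, Iacopetti and Leoni proved that $-\mathcal M^\pm_{\lambda,\Lambda}(D^2u)=u^p$ has a positive radial solution outside a ball, vanishing on the boundary, if and only if $p$ exceeds the Felmer–Quaas critical exponent. In that case exactly one such solution decays fast and infinitely many do not. We give a short proof that treats both operators and all exponents at once and uses only elementary ODE theory. The problem reduces to the sign of one continuous function of two variables, strictly monotone in each. The same function produces the critical exponent, so no result on entire solutions is assumed.

## 1. Introduction

Let $0<\lambda\le\Lambda$. For a symmetric $N\times N$ matrix $X$ with eigenvalues $\mu_i$, Pucci's operators are
$$\mathcal M^+(X)=\Lambda\sum_{\mu_i>0}\mu_i+\lambda\sum_{\mu_i<0}\mu_i,\qquad 
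\mathcal M^-(X)=\lambda\sum_{\mu_i>0}\mu_i+\Lambda\sum_{\mu_i<0}\mu_i .$$
As in [2], we assume that the two numbers
$$\tilde N_+=\tfrac{\lambda}{\Lambda}(N-1)+1,\qquad \tilde N_-=\tfrac{\Lambda}{\lambda}(N-1)+1$$
are larger than $2$. (Section 6.2 discusses this assumption.) For $p>1$ we study classical radial solutions of
$$-\mathcal M^\pm(D^2u)=u^p,\quad u>0\quad\text{in }\mathbb R^N\setminus\overline{B_1},\qquad u=0\quad\text{on }\partial B_1. \tag{P}$$
The case of any other ball follows by translation and scaling.

Call a positive radial solution **fast** if $r^{\tilde N_\pm-2}u(r)$ has a finite positive limit as $r\to\infty$. Call it **slow** if $r^{\tilde N_\pm-2}u(r)\to+\infty$. (This includes the solutions called pseudo-slow in [1, 2].)

**Theorem.** *For each choice of sign there is a number $p^*_\pm>1$ with the following properties.*

**(A)** *The equation $-\mathcal M^\pm(D^2u)=u^p$ has a positive radial solution in $\mathbb R^N$ if and only if $p\ge p^*_\pm$.*

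**(B)** *Problem* (P) *has a radial solution if and only if $p>p^*_\pm$. For each such $p$, exactly one radial solution is fast. All the others are slow, and there are infinitely many of them.*

### Previous results

Part (A) is due to Felmer and Quaas [1], and it characterizes $p^*_\pm$.

Part (B) is the main theorem of Galise, Iacopetti and Leoni [2, Theorem 1.1]. Their proof relies on the classification of entire solutions in [1], on estimates from [3], and on the Poincaré–Bendixson theorem. Existence comes from a blow-up analysis. The critical case and the uniqueness statement need two further arguments: an area computation in the phase plane, and a reduction by Kelvin transform to a known uniqueness theorem for a weighted semilinear equation.

The simplest proof we know of is spread over two later papers, which also allow Hénon weights. Maia, Nornberg and Pacella [5] reproved (A) and shortened the nonexistence half of (B). They did so by determining the phase portrait of a piecewise quadratic system, using its stationary points and their invariant manifolds, Dulac's criterion, and the Poincaré–Bendixson theorem. Maia and Nornberg [4] obtained the rest of (B) by gluing the orbits of [5] with the help of a second system.

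### What is new

The new contribution is the proof. We replace the planar system by one scalar ODE with bounded right-hand side on a fixed compact interval. It is the equation of the orbits, truncated below an explicit parabola. Let $T(p,\eta)$ be the final value of its solution with initial value $\eta\ge0$. The value $\eta=0$ encodes the solution that is regular at the origin, and the values $\eta>0$ encode the solutions that vanish at $r=1$. We prove two facts:

* $T$ is continuous, strictly decreasing in $p$, and strictly increasing in $\eta$.
* The encoded solution fails to stay positive, is fast, or is slow, according as $T>0$, $T=0$, or $T<0$.

Both (A) and (B) then follow from the intermediate value theorem. The proof uses no limit sets, periodic orbits, invariant manifolds, energy identities or rescaling limits. The critical case needs no separate argument, and no result from [1]–[5] is used.

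The variables of Section 2 are, up to a constant factor, those of [4]. The elementary Riccati blow-up arguments in Lemma 1 and Proposition 4(a) also appear in [4, 5]. Writing orbits as graphs and comparing them as a parameter varies is a classical device, familiar from travelling waves. To our knowledge, the truncation and the function $T$ are new.

## 2. The phase plane

Let $(A,B)=(\Lambda,\lambda)$ for $\mathcal M^+$ and $(A,B)=(\lambda,\Lambda)$ for $\mathcal M^-$. Put $m(s)=As$ for $s\ge0$ and $m(s)=Bs$ for $s\le0$. The radial equation is
$$m(u'')+(N-1)\,m(u'/r)+u^p=0. \tag{1}$$
Define the positive constants
$$k=\tilde N_\pm-2=\tfrac BA(N-1)-1,\qquad l=\tilde N_\mp-2=\tfrac AB(N-1)-1,\qquad a=\tfrac2{p-1}.$$
For a positive solution of (1), set
$$t=\log r,\qquad x=-\frac{ru'}{u},\qquad y=\frac{r^2u^{p-1}}{B(N-1)}.$$
Then $\dot x=x+x^2-r^2u''/u$, and (1) reads $m(r^2u''/u)=-(N-1)\big(m(-x)+By\big)$. Hence
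$$\dot x=f(x,y),\qquad \dot y=\big(2-(p-1)x\big)\,y, \tag{2}$$
where $f$ is the locally Lipschitz function on $\{y>0\}$ given by
$$f(x,y)=\begin{cases}
x(x-k)+(k+1)y, & y\le x,\\
x(x-N+2)+(N-1)y, & 0\le x\le y,\\
x(x-l)+(N-1)y, & x\le 0.
\end{cases}$$
Conversely, every solution of (2) with $y>0$ gives a positive solution of (1). Shifting $t$ rescales $u$.

In terms of the parabola
$$H(x)=\frac{x(k-x)}{k},$$
the formulas for $f$ give
$$f=y+k\big(y-H(x)\big)\quad\text{if } y\le x,\qquad\quad f\ge x^2+y\quad\text{if } x\le y. \tag{3}$$
We also record that
$$\frac{d}{dt}\log\big(r^ku\big)=k-x. \tag{4}$$
Finally, $\dot y/y$ is bounded whenever $x$ is. This gives a continuation principle:

**(C)** *An orbit can cease to exist at a finite time only if $x$ becomes unbounded.*

**Lemma 1.** *For each $\eta>0$, the orbit through $(0,\eta)$ corresponds to exactly one maximal positive solution $u_\eta$ of* (1) *whose interval has the form $(1,\rho_\eta)$, with $\rho_\eta\le\infty$. The $u_\eta$ are distinct. The radial solutions of* (P) *are exactly the $u_\eta$ with $\rho_\eta=\infty$.*

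*Proof.* By (3), $\dot x\ge x^2+y$ when $x\le0$. So an orbit meets $\{x=0\}$ at most once, and different values of $\eta$ give different orbits.

Followed backward from $(0,\eta)$, the orbit has $x<0$ and $\dot x\ge x^2$. Hence $x\to-\infty$ at a finite time. Exactly one time shift makes this time $t=0$, and this defines $u=u_\eta$. Just to the right of $r=1$, the function $u$ is positive and increasing, and it satisfies $(r^{l+1}u')'=-r^{l+1}u^p/B$. Thus $u$ is $C^2$ up to $r=1$, and $x\to-\infty$ forces $u(1)=0$.

Conversely, a radial solution of (P) has $u'>0$ somewhere, so its orbit meets $\{x<0\}$. In that region $y$ increases and $\dot x\ge y$. The orbit therefore reaches some point $(0,\eta)$. ∎

For $\eta=0$, let $u_0$ be any positive radial $C^2$ solution near the origin, continued to its maximal interval of positivity $[0,\rho_0)$. Such solutions exist. Indeed, the usual local radial solution of $B\Delta u+u^p=0$ with $u(0)=1$ has negative definite Hessian near $0$, so it solves (1) there.

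For any choice of $u_0$ we have $D^2u_0(0)=u_0''(0)I$, and the equation forces $u_0''(0)<0$. So $u_0'<0$ and $u_0''<0$ for small $r>0$. In other words, the orbit of $u_0$ leaves $(0,0)$ at $t=-\infty$ within the sector $0<x<y$.

## 3. The shooting function

Along an orbit, $dy/dx=(2-(p-1)x)\,y/f$. We truncate the factor $y/f$, which is singular where $f=0$. On the strip $[0,k]\times\mathbb R$ define
$$g(x,y)=\begin{cases} y/f(x,y), & y>H(x),\\ 1,& y\le H(x).\end{cases}$$
Since $0\le H(x)\le x$ on $[0,k]$, (3) shows that $f\ge y$ if $y>H(x)$, and $f\le y$ if $0<y\le H(x)$. Therefore
$$g=\frac{y}{\max(f,y)}\quad\text{and}\quad fg=\min(f,y)\qquad\text{for }y>0. \tag{5}$$
In particular $0<g\le1$, and $g$ is locally Lipschitz except at the two points $(0,0)$ and $(k,0)$. Near those points we use the one-sided bound
$$\frac{g(x,y)-g(x,\tilde y)}{y-\tilde y}\le1\qquad(0<x<k,\ \ y\ne\tilde y). \tag{6}$$
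To check it, note that $g(x,\cdot)$ is continuous and that:

* $\partial_yg=0$ for $y<H(x)$;
* $\partial_yg=x(x-k)/f^2\le0$ for $H(x)<y<x$;
* $\partial_yg=x(x-N+2)/f^2\le x^2/y^2\le1$ for $y>x$.

Our scalar equation is
$$\psi'(x)=\big(2-(p-1)x\big)\,g\big(x,\psi(x)\big),\qquad 0<x<k. \tag{7}$$
Its right-hand side is bounded, so every solution exists on all of $(0,k)$ and extends continuously to $[0,k]$. Solutions are strictly increasing for $x<a$ and strictly decreasing for $x>a$. In particular,
$$\psi(0)\ge0\ \text{ and }\ a\ge k\quad\Longrightarrow\quad\psi(k)>0. \tag{8}$$

**Lemma 2.** *For $p>1$ and $\eta\ge0$, equation* (7) *has a unique solution $\psi_{p,\eta}$ with $\psi_{p,\eta}(0)=\eta$. The function*
$$T(p,\eta)=\psi_{p,\eta}(k)$$
*is continuous, strictly decreasing in $p$, and strictly increasing in $\eta$.*

*Proof.* Let $\psi$ and $\tilde\psi$ be solutions with data $(p,\eta)$ and $(\tilde p,\tilde\eta)$, where $p\le\tilde p$ and $\eta\ge\tilde\eta\ge0$. Their difference $d=\psi-\tilde\psi$ satisfies
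$$d'=c\,d+(\tilde p-p)\,x\,g(x,\tilde\psi),\qquad c=\big(2-(p-1)x\big)\frac{g(x,\psi)-g(x,\tilde\psi)}{\psi-\tilde\psi},$$
with $c=0$ where $d=0$. The function $c$ is locally bounded on $(0,k)$. Put $E(x)=\exp\int_x^{k/2}c$. Then $Ed$ is nondecreasing, and it is strictly increasing if $p<\tilde p$.

By (6), $c\le2$ near $0$, so $E$ is bounded there. Since $d(0)\ge0$, it follows that $Ed\ge0$. For equal data, exchanging $\psi$ and $\tilde\psi$ gives uniqueness. For unequal data we get $Ed>0$ on $(0,k)$.

Suppose the data are unequal and $d(k)=0$. Then $c$ is bounded below near $k$. If $a<k$, this follows from (6). If $a\ge k$, then by (8) both graphs end at a point near which $g$ is Lipschitz. So $E$ is bounded near $k$, and $Ed\to0$ there. This is impossible for a positive nondecreasing function. Hence $d(k)>0$, which proves both monotonicity statements.

Existence for $\eta>0$ is Picard's theorem. For bounded $p$ the solutions are equi-Lipschitz, and uniform limits of solutions are solutions. The Arzelà–Ascoli theorem therefore gives existence for $\eta=0$. Together with uniqueness, it also gives the continuity of $T$. ∎

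The truncation loses nothing that we need, because a solution that touches the parabola never comes back above it.

**Lemma 3.** *Let $\psi$ solve* (7) *with $\psi(0)\ge0$. If $\psi(x_1)\le H(x_1)$ for some $x_1\in(0,k)$, then $\psi<H$ on $(x_1,k]$. In particular $\psi(k)<0$.*

*Proof.* Let $w=\psi-H$. Wherever $w\le0$, we have
$$w'=\theta(x):=1-\big(p-1-\tfrac2k\big)x.$$
Since $w(0)\ge0\ge w(x_1)$, the minimum of $w$ on $[0,x_1]$ is attained at some $x_0>0$. There $w\le0$ and $w'\le0$, so $\theta(x_0)\le0$. As $\theta$ is affine with $\theta(0)=1$, it is negative on $(x_1,k]$.

Thus $H(x)+w(x_1)+\int_{x_1}^x\theta$ lies strictly below $H$ on $(x_1,k]$ and solves (7). By uniqueness it equals $\psi$ there. ∎

## 4. The sign of $T$ determines the behaviour of $u_\eta$

**Proposition 4.** *Let $p>1$ and $\eta\ge0$.*

(a) *If $T(p,\eta)>0$, then $\rho_\eta<\infty$.*

(b) *If $T(p,\eta)=0$, then $\rho_\eta=\infty$ and $u_\eta$ is fast.*

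(c) *If $T(p,\eta)<0$, then $\rho_\eta=\infty$ and $u_\eta$ is slow.*

*Proof.* Write $\psi=\psi_{p,\eta}$. In the part of the strip above the parabola we have $\dot x\ge y>0$, and orbits are graphs of solutions of (7). By Section 2, the orbit of $u_\eta$ enters this region from $(0,\eta)$, also when $\eta=0$. By Lemma 2, it then runs from left to right along the graph of $\psi$ for as long as $\psi>H$.

(a) By Lemma 3, $\psi>H$ on $(0,k]$, so the orbit crosses the line $x=k$. For $x\ge k$, (3) gives $\dot x>x(x-k)$. No solution of this Riccati inequality with $x>k$ exists for all later times.

(b) By Lemma 3, $\psi>H$ on $(0,k)$, so the orbit stays on the graph. By (C) it exists for all later times, and $\dot x\ge\psi(x)$ gives $x\to k$. By (8) we have $a<k$. Hence $\dot y/y\to2-(p-1)k<0$, and $y$ decays exponentially.

The inequality $y>H(x)$ says that $0<k-x<ky/x$. So $k-x$ is integrable at $t=+\infty$. By (4), $r^ku_\eta$ has a finite positive limit.

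(c) Again $a<k$ by (8). Let $\chi$ be the solution of (7) with
$$\chi(a)=\max\{\psi(a),H(a)\}.$$
Then $\chi\ge\psi$, so Lemma 3 applies to $\chi$. Since $\chi(a)\ge H(a)$, it gives $\chi>H$ on $(0,a)$. Also $\chi(k)<0$, because either $\chi=\psi$ or $\chi(a)=H(a)$. Choose $\delta>0$ with $\chi<0$ on $[k-\delta,k]$.

We claim that the orbit cannot rise above the graph of $\chi$. While $0<x<k$, the function $D=y-\chi(x)$ satisfies
$$\dot D=\big(2-(p-1)x\big)\big(y-f(x,y)\,g(x,\chi(x))\big).$$
At points with $y=\chi(x)>0$, (5) shows that the right-hand side equals
$$\big(2-(p-1)x\big)\big(y-\min(f,y)\big).$$
This vanishes for $x<a$, where $\chi>H$, and it is nonpositive for $x\ge a$. Since $f$ is Lipschitz in $y$, we get $\dot D\le C|D|$ near any time at which $D=0$. Initially $D=\psi-\chi\le0$, so Gronwall's inequality proves the claim.

It follows that $\chi(x)\ge y>0$, which keeps $x$ below $k-\delta$. Also $x$ stays positive, because $\dot x>0$ on $\{x=0\}$. By (C), $\rho_\eta=\infty$. By (4), $r^ku_\eta$ grows at least like $r^\delta$. ∎

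## 5. Proof of the Theorem

By (8), $T(p,0)>0$ for $p\le1+2/k$. On the other hand, $0<g\le1$ gives
$$\psi_{p,0}\le\int_0^a\big(2-(p-1)x\big)\,dx=a.$$
For $p\ge1+8/k$ we therefore have $\psi_{p,0}(k/2)\le k/4=H(k/2)$, and Lemma 3 gives $T(p,0)<0$. By Lemma 2, $T(\cdot,0)$ has a unique zero $p^*_\pm$. It is positive to the left of this zero and negative to the right. Proposition 4 with $\eta=0$ now gives **(A)**.

If $p\le p^*_\pm$, then $T(p,\eta)>T(p,0)\ge0$ for every $\eta>0$. By Lemma 1 and Proposition 4(a), problem (P) has no radial solution.

If $p>p^*_\pm$, then $T(p,0)<0$, while $T(p,\eta)\ge\eta-(p-1)k^2/2$ is positive for large $\eta$. So $T(p,\cdot)$ has a unique zero $\eta^*>0$. By Lemma 1 and Proposition 4, the radial solutions of (P) are exactly the distinct functions $u_\eta$ with $0<\eta\le\eta^*$. The solution $u_{\eta^*}$ is fast, and all the others are slow. This proves **(B)**. ∎

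## 6. Complements

The results of this section are not needed for the Theorem.

### 6.1. The decay rate of slow solutions

It is also shown in [2] that the slow solutions satisfy
$$0<\liminf_{r\to\infty}r^{\frac2{p-1}}u(r)\le\limsup_{r\to\infty}r^{\frac2{p-1}}u(r)<\infty .$$
This says that $y$ is eventually bounded above and away from $0$, and it follows quickly from the proof of Proposition 4(c).

For large $t$ we have $0<x<k-\delta$ and $y\le\max\chi$, which is the upper bound. With $K=\max(k+1,N-1)$, the formulas for $f$ give
$$\dot x\le x(x-k)+Ky\le-\delta x+Ky.$$
Hence $V=\delta\log y-(p-1)x$ satisfies $\dot V\ge2\delta-(p-1)Ky$. Since $x$ is bounded, $\dot V>0$ whenever $V$ is below a fixed constant. So $V$ is bounded below, and therefore so is $\log y$.

We do not address the finer question, studied in [1, 2, 4, 5], of the exponents for which the two limits agree.

### 6.2. The assumption on the dimensions

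For $\mathcal M^+$, the condition $\tilde N_+>2$ implies $\tilde N_->2$. For $\mathcal M^-$, one may ask whether $\tilde N_->2$ alone is enough.

The sign of $l=\tilde N_+-2$ matters only in the region $x<0$, that is, in Lemma 1, and there $l\ge0$ suffices. So for $\mathcal M^-$ with $\tilde N_->2$, part (A) always holds, and part (B) holds if $\tilde N_+\ge2$.

If $\tilde N_+<2$, part (B) is false. To see this, let $l<0$ and suppose that (P) has a radial solution. Since $u(1)=0$, $x$ is unbounded below as $t\downarrow0$. While $x\le0$, we have $\dot y\ge2y$ and $\dot x\ge(N-1)y-l^2/4$, so the orbit reaches a point $(0,\eta)$. On the way it crosses $x=l/2$ with $\dot x\ge0$. This forces
$$\eta\ge\eta_0:=\frac{l^2}{4(N-1)},$$
a bound independent of $p$.

By Lemma 2, $T(p^*_-,\eta_0)>0$. So for $p$ slightly larger than $p^*_-$ we have $T(p,\eta)\ge T(p,\eta_0)>0$. By the proof of Proposition 4(a), the orbit ends at a finite time, a contradiction. Thus (P) has no radial solution for these $p>p^*_-$.
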